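\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Spectral enclosure and sharp eigenvalue matching]{Spectral enclosure and sharp eigenvalue matching for normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Weyl's inequality, the eigenvalues of two Hermitian matrices $A$ and $B$ can be paired so that no two partners are further apart than $\|A-B\|$. For normal matrices a constant factor is needed. We determine this factor in two cases where the best available bound was $\sqrt2$. If $A$ is Hermitian and $B$ is normal, then the optimal factor, over all dimensions, is $\sqrt{28/27}$. In particular, Weyl's inequality fails for such pairs. If $A$ and $B$ are arbitrary normal $3\times3$ matrices, then the optimal factor is again $\sqrt{28/27}$. Thus a well-known example of Krause is extremal. The proofs use a second-moment argument, resembling that behind a spectral enclosure of Hinchcliffe and Strauss, to obtain enclosures which count eigenvalues. Explicit examples show that both results are sharp.

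\vspace{4pt}\noindent\emph{Keywords:} Spectral enclosure, spectral variation, normal matrix, optimal matching distance, Weyl's inequality.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 15A42, 15A60, 47A10, 47A55, 47B15.
\end{abstract}
\maketitle

\section{Introduction}

A basic task of perturbation theory is to bound the optimal matching distance
\[
\sd(A,B)=\min_{\pi\in S_n}\max_{1\le j\le n}|\lambda_j(A)-\lambda_{\pi(j)}(B)|
\]
between the eigenvalues of two $n\times n$ matrices by the operator norm of $A-B$. Weyl's inequality, $\sd(A,B)\le\|A-B\|$, holds when both matrices are Hermitian. It also holds when one is Hermitian and the other skew-Hermitian \cite{sun}, and when both are unitary \cite{bd}; see \cite{bh} for further cases. Mirsky \cite{mir} conjectured it for all normal matrices, but Holbrook \cite{hol} found a $3\times3$ counterexample. Let $c_n$ be the least constant such that $\sd(A,B)\le c_n\|A-B\|$ for normal $n\times n$ matrices. It is known that $c_2=1$ and that $c_n<2.904$ for every $n$; see \cite{bdm,bdk,hb}. An example due to Krause gives $c_3\ge\sqrt{28/27}$; see \cite[Section 33]{bha2}. The books \cite{bha1,bha2} give the history of these questions.

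This paper settles two of the remaining problems. The first is the value of $c_3$. Tang \cite{tang} recently proved that $c_3\le\sqrt2$, and lists the exact value, and the extremality of Krause's example, as open. The second is the best constant when $A$ is Hermitian and $B$ is normal. Here Weyl's inequality for the real parts, together with $\|\Im B\|\le\|A-B\|$, gives the constant $\sqrt2$; compare \cite{kah}. We have found no better bound in the literature, nor any example excluding the constant $1$. We prove that the answer to both problems is
\[
c:=\sqrt{28/27}=1.01835\ldots.
\]

Our argument resembles that behind the enclosure of Hinchcliffe and Strauss \cite[Theorem 3.3]{hs} for $\sigma(A+iY)$, where $A$ and $Y$ are self-adjoint and $A$ has a spectral gap. They separate the real and imaginary parts of the eigenvalue equation, and use a quadratic inequality for $Y$ to bound a second moment $\|(A-m)u\|^2$ from above. Kato's inequality \cite{kat} then forces $A$ to have spectrum near $m$. We also bound a second moment, with two differences. The second moment is bounded on a whole spectral subspace of the perturbed operator, so that eigenvalues are counted, as in Lehmann's extension \cite{leh} of Kato's inequality. Moreover, the norm constraint is tested on weighted vectors, with weights chosen so that nothing is lost. The final passage from counting to matching uses Hall's marriage theorem, as in \cite{bdm}.

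Section 2 contains the planar inequalities from which the number $28/27$ arises.

In Section 3, we treat normal perturbations of a self-adjoint operator, which may be unbounded. The main result is Theorem \ref{line}, which bounds the number of perturbed eigenvalues in an explicit region by the number of unperturbed eigenvalues in an interval.

In Section 4, the real line is replaced by a circle. The main result is Theorem \ref{circle}, an analogous enclosure for a pair of eigenvalues. It applies to every normal $3\times3$ matrix with non-collinear eigenvalues, because these lie on a circle.

In Section 5, we deduce the matching bounds, Theorem \ref{mainH} and Theorem \ref{main3}. The examples in Section 6 show that they cannot be improved.

Throughout, $E_N$ denotes the spectral measure of a normal operator $N$, and eigenvalues are repeated according to multiplicity. For a bounded operator $T$ we write $\Re T=(T+T^*)/2$. The unit circle is $\mathbb T$, and $\mathbb D(t,\eta)$ is the closed disc with centre $t$ and radius $\eta$.

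\section{Auxiliary planar results}

\subsection{The line}
In this subsection $\gamma=1/27$, so that $c^2=1+\gamma$.

\begin{definition}\label{Wdef}
For $r>0$ and $0<\kappa<1$, we set
\begin{align*}
\mathcal W_r&=\Big\{x+iy:\ |y|\le1\ \text{ and }\ |x|+\sqrt{1+\gamma-y^2}\le r\Big\},\\
\Phi_\kappa(x+iy)&=(1-\kappa y^2)\Big(1+\frac{x^2}{(1-\kappa)y^2}\Big),\qquad y\ne0.
\end{align*}
\end{definition}

Thus $\mathcal W_r$ consists of those $t$ with $|\Im t|\le1$ and $\mathbb D(t,c)\cap\mathbb R\subset[-r,r]$. If $r<1$, then $y^2>\gamma$ on $\mathcal W_r$.

\begin{lemma}\label{poly}
If $\lambda\ge3$ and $1/2\le z\le\lambda$, then
\[
(27-\lambda)(\lambda-z)(z-1)^2\le\lambda(\lambda+1)(\lambda+z).
\]
\end{lemma}
\begin{proof}
Adding $\lambda(\lambda-z)(z-1)^2$ to both sides gives the equivalent inequality
\begin{equation}\label{poly2}
27(\lambda-z)(z-1)^2\le\lambda(\lambda+z^2)(\lambda-z+2).
\end{equation}
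If $z<1$, this holds because $27(z-1)^2\le27/4<\lambda^2$. If $z\ge1$, write $\lambda-z=3v$ and $z-1=5w$, where $v,w\ge0$. The left-hand side of \eqref{poly2} is $2025vw^2$. By the weighted arithmetic-geometric mean inequality, the right-hand side is
\begin{align*}
&(1+3v+5w)(2+3v+15w+25w^2)(2+3v)\\
&\qquad\ge9v^{1/3}w^{5/9}\cdot45v^{1/15}w^{13/9}\cdot5v^{3/5}=2025vw^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{wedge}
For each $0<r<1$ there is a $\kappa\in(0,1)$ such that $\Phi_\kappa\le r^2$ on $\mathcal W_r$.
\end{lemma}
\begin{proof}
Let $x+iy\in\mathcal W_r$ and put $d=\sqrt{1+\gamma-y^2}\in[\sqrt\gamma,r]$. Since $\Phi_\kappa$ increases with $|x|$, we may take $x=r-d$. With $m=1-\kappa y^2$ we have $(1-\kappa)y^2=m+\gamma-d^2$. On clearing the denominator, the inequality $\Phi_\kappa\le r^2$ becomes
\begin{equation}\label{F}
F(r):=(m-rd)^2-\gamma(r^2-m)\le0.
\end{equation}

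Suppose first that $r^2\le8/9$. Put $\lambda=27(1-r^2)\ge3$ and choose $\kappa=\lambda/(\lambda+1)$. Then $m=r^2-\kappa(r^2-d^2)$. With $z=\lambda d/r\in[1/\sqrt3,\lambda]$, we obtain
\[
m-rd=\frac{r(r-d)(1-z)}{\lambda+1},\qquad r^2-m=\frac{r(r-d)(\lambda+z)}{\lambda+1}.
\]
Since $27r(r-d)=(27-\lambda)(\lambda-z)/\lambda$, inequality \eqref{F} follows from Lemma \ref{poly}.

Now suppose that $8/9<r^2<1$. Choose $\kappa=3/4$, so that $m=2/9+3d^2/4$. For fixed $d$, the function $F$ is convex, because $d^2\ge\gamma$. It is therefore enough to verify \eqref{F} at $r=\max\{d,\sqrt{8/9}\}$ and at $r=1$.

If $d^2\le8/9$, then $F(\sqrt{8/9})\le0$ is the case $\lambda=3$ above. If $8/9<d^2<1$, then $0<d^2-m<1/36<\gamma$, and hence $F(d)=(d^2-m)(d^2-m-\gamma)<0$. Finally, with $s=3d-2\in[-10/7,1]$, we have
\[
3888F(1)=27s^4-60s^2+48s-16.
\]
For $s\le0$ this is negative, as $27s^2<60$. For $0\le s\le1$ it is at most $27s^3-60s^2+48s-16$. This cubic is increasing, and equals $-1$ at $s=1$.
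\end{proof}

\subsection{The circle}
In this subsection $\gamma>0$ is arbitrary and $\eta=\sqrt{28\gamma}$.

\begin{lemma}\label{limacon}
Let $h,w,y>0$, $q\ge0$ and $x\in\mathbb R$ satisfy
\begin{equation}\label{hyp}
h^2+q^2=\eta^2,\quad x^2+y^2+2qx=2hy,\quad h^2w^2\le\gamma\big(h^2+(q-w)^2\big).
\end{equation}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $w\le q$ and $q^2\ge\gamma$;
\item[(ii)] $w^2\le2\gamma$, $wq\le2\gamma$ and $x\ge-2q$.
\end{enumerate}
Then $\nu:=|x+w+iy|/w$ satisfies $\nu^2+\nu\ge hy/\gamma$.
\end{lemma}
\begin{proof}
We have $\nu^2=1+2x/w+(x^2+y^2)/w^2$. Assume (ii). If $x\ge0$, then
\[
\nu^2\ge\frac{x^2+y^2+2qx}{2\gamma}=\frac{hy}{\gamma}.
\]
If $-2q\le x<0$, then $y(y-2h)=-x(x+2q)\ge0$. Hence $y\ge2h$ and $\nu^2\ge y^2/w^2\ge hy/\gamma$.

Now assume (i). The derivative of $\nu^2$ with respect to $w$ is $-2(xw+x^2+y^2)/w^3$. This is non-positive for $0<w\le q$, because $x^2+y^2\ge\max\{0,-2qx\}$. At $w=q$ the last inequality in \eqref{hyp} is reversed or is an equality. By increasing $w$, we may therefore assume that it is an equality, with $w\le q$. Write
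\[
h=m\cos a,\quad q-w=m\sin a,\quad b=\frac{hw^2}{\gamma},\qquad\text{where } m>0,\ 0\le a<\frac\pi2.
\]
Then $\gamma=w^2\cos^2a$ and $b=m/\cos a$. The relation $h^2+q^2=28\gamma$ reads $(m+w\sin a)^2=27w^2\cos^2a$, so that $b=w(3\sqrt3-\tan a)$. For $a>0$, convexity of the tangent gives
\[
\tan a+2\tan\frac{\pi-a}{2}\ge3\tan\frac\pi3=3\sqrt3,
\]
and hence $b\le2w\cot(a/2)$. It follows that, also when $a=0$,
\begin{equation}\label{tri}
b\sin^2(a/2)\le w\sin a.
\end{equation}

Write $x+w+iy=Re^{2i\psi}$ with $R>0$ and $0<\psi<\pi/2$. The assertion is that $R\ge b\sin2\psi-w$. By \eqref{hyp}, the number $R$ is a zero of
\[
f(s)=\big|se^{2i\psi}-(w-q+ih)\big|^2-\eta^2=s^2-2sm\sin(2\psi-a)-2wm\sin a-w^2.
\]
Substituting $m=b\cos a$ and using the addition formulae, we find that
\[
f(b\sin2\psi-w)=4b\cos\psi\cos(a-\psi)\big(b\sin\psi\sin(a-\psi)-w\sin a\big).
\]
This is non-positive, by \eqref{tri} and $\sin\psi\sin(a-\psi)\le\sin^2(a/2)$. As $f$ is convex and $f(0)<0$, it has no zero with $0<s<b\sin2\psi-w$. The assertion follows.
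\end{proof}

\begin{definition}\label{adm}
Fix $0<r<\pi$, and let
\[
\Gamma=\big\{\rho e^{i\varphi}:\ \rho>0,\ 0\le\varphi<r,\ |\rho e^{i\varphi}-e^{ir}|=\eta\big\}.
\]
A number $\ell>0$ is \emph{admissible} for $\rho e^{i\varphi}\in\Gamma$ if
\begin{equation}\label{admeq}
\Big(\cosh\ell\,\cos\frac r2-\cos\Big(\varphi-\frac r2\Big)\Big)^2\le\frac{\gamma}{2\rho}(\cosh\ell-\cos\varphi).
\end{equation}
For $s>0$, we define $L(s)>0$ by $\cosh L(s)=1+\gamma/(2s\cos^2(r/2))$.
\end{definition}

For a real point $s\in\Gamma$, the admissible numbers are precisely $0<\ell\le L(s)$. We also note that $sL'(s)=-\tanh(L(s)/2)$, and therefore
\begin{equation}\label{lip}
|L(s)-L(s')|\le|\log(s/s')|.
\end{equation}

\begin{lemma}\label{select}
Let $\rho_0\in\Gamma$ be real and let $t=\rho e^{i\varphi}\in\Gamma$. There are numbers $\ell_0$ and $\ell_1$, admissible for $\rho_0$ and $t$ respectively, with $|\ell_1-\ell_0|\le|\log(\rho/\rho_0)|$.
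\end{lemma}
\begin{proof}
It suffices to find an $\ell_1$ which is admissible for $t$ and satisfies
\begin{equation}\label{goal}
\ell_1\le L(\rho_0)+|\log(\rho/\rho_0)|,
\end{equation}
for then $\ell_0=\min\{\ell_1,L(\rho_0)\}$ will do. If $\varphi=0$, any small $\ell_1$ has these properties. Suppose that $\varphi>0$.

Put $h=\sin r$ and $q=\sqrt{\eta^2-h^2}$. The circle $|z-e^{ir}|=\eta$ meets $\mathbb R$ at the points $s_\pm=\cos r\pm q$, one of which is $\rho_0$. Since $|\rho-e^{ir}|>|t-e^{ir}|=\eta$, there are two cases:
\begin{enumerate}
\item[(a)] $\rho>s_+$, in which case we put $s=s_+$ and $\tau=1$;
\item[(b)] $\rho<s_-$, in which case we put $s=s_-$ and $\tau=-1$.
\end{enumerate}
In both cases $s$ is positive and lies between $\rho_0$ and $\rho$. By \eqref{lip}, the number $\ell:=L(s)+|\log(\rho/s)|$ does not exceed the right-hand side of \eqref{goal}.

The left-hand side of \eqref{admeq} vanishes at some $\ell_*>0$, because $\cos(\varphi-r/2)>\cos(r/2)$. This $\ell_*$ is admissible, so we are done if $\ell_*\le\ell$. We assume that $\ell<\ell_*$, and show that $\ell$ is admissible.

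Set $p=se^{-\tau L(s)}$, $w=|s-p|$, $x=\tau(\Re t-s)$ and $y=\Im t>0$. Then $\ell=|\log(\rho/p)|$ and
\begin{equation}\label{w}
w^2=\frac{\gamma p}{\cos^2(r/2)},\qquad |x+w+iy|^2=|t-p|^2=2p\rho(\cosh\ell-\cos\varphi).
\end{equation}
In particular, $2p\tan(r/2)=hw^2/\gamma$. We deduce that
\begin{align*}
0<\cos\Big(\varphi-\frac r2\Big)-\cosh\ell\,\cos\frac r2&=\frac{\cos(r/2)}{2p\rho}\Big(\frac{hw^2y}{\gamma}-|t-p|^2\Big),\\
\Big(\frac{\gamma}{2\rho}(\cosh\ell-\cos\varphi)\Big)^{1/2}&=\frac{\cos(r/2)}{2p\rho}\,w|t-p|.
\end{align*}
Hence the admissibility of $\ell$ is exactly the conclusion of Lemma \ref{limacon}, and it remains to verify the hypotheses of that lemma.

The two equalities in \eqref{hyp} hold by the definition of $q$ and because $|t-e^{ir}|=\eta$. The inequality holds because
\[
h^2+(q-w)^2=|p-e^{ir}|^2=(p-1)^2+4p\sin^2\frac r2\ge\frac{h^2w^2}{\gamma}.
\]
Suppose that (i) fails. We check (ii). If $w\le q$, then $w^2\le wq\le q^2<\gamma$. If $w>q$, it is enough to show that $w^2\le2\gamma$, which by \eqref{w} means that $p\le1+\cos r$. In case (a), we have $p=\cos r+q-w<\cos r$. In case (b), we have $\cos r>0$ and $1-\eta^2=s_-s_+>0$, so that $\gamma<1/28$. Then \eqref{w} gives $w^2\le2\gamma(1+w)$, whence $w<1$ and $p=\cos r-q+w<1+\cos r$.

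Finally, we show that $x\ge-2q$. In case (b), we have $x\ge s_--\rho>0$. In case (a), both $s_+$ and $t$ lie on the semicircle
\[
\{e^{ir}+\eta e^{i\vartheta}:\ r-\pi\le\vartheta\le r\},
\]
along which the modulus increases strictly with $\vartheta$. The point $s_+$ corresponds to $\vartheta=-\vartheta_0$, where $0<\vartheta_0\le\pi/2$ and $\eta\cos\vartheta_0=q$. In particular, $r\le\pi-\vartheta_0$. Since $\rho>s_+$, the point $t$ corresponds to some $\vartheta\in(-\vartheta_0,\pi-\vartheta_0]$. Thus $\Re t\ge\cos r-q=s_+-2q$.
\end{proof}

\section{Normal perturbations of a self-adjoint operator}

In this section $A$ is self-adjoint, $N$ is normal with $\Dom(N)=\Dom(A)$, and $A-N$ extends to a bounded operator $M$. Write $N=X+iY$, where $X$ and $Y$ are the self-adjoint operators given by the spectral theorem. On $\Dom(A)$ we have $M^*=A-N^*$. Hence $Y$ is bounded and, with $H=\Re M$,
\begin{equation}\label{split}
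M=H-iY,\qquad A=X+H,\qquad H^2+Y^2=\tfrac12(M^*M+MM^*)\le\|M\|^2.
\end{equation}
In particular, $|\Im t|\le\|M\|$ for every $t\in\sigma(N)$.

\begin{lemma}\label{moment}
Let $\|M\|\le1$, $r>0$ and $u\in\Ran E_N(\mathcal W_r)$. Then $\|Au\|\le r\|u\|$.
\end{lemma}
\begin{proof}
Note that $u\in\Dom(A)$, since $\mathcal W_r$ is bounded. Suppose first that $r\ge1$. By \eqref{split} and the operator monotonicity of the square root,
\[
\pm H\le|H|\le(I-Y^2)^{1/2}.
\]
Let $X_r=XE_N(\mathcal W_r)$. Then $\pm(X_r+H)\le|X_r|+(I-Y^2)^{1/2}$. The right-hand side is a function of $N$ which is at most $r$ on $\mathcal W_r$ and at most $1$ elsewhere. Thus $\|X_r+H\|\le r$, and the result follows from $Au=(X_r+H)u$.

Now let $r<1$. Take $\kappa$ from Lemma \ref{wedge} and put $\theta=1-\kappa$. Let $v=g(N)u$, where $g(x+iy)=x/(\theta y)$ on $\mathcal W_r$ and $g=0$ elsewhere. The function $g$ is bounded, and $Yv=Xu/\theta$. We have
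\begin{align*}
M(u+iv)&=(Hu+Yv)+i(Hv-Yu),\\
M^*(u-iv)&=(Hu+Yv)-i(Hv-Yu).
\end{align*}
Since $M$ and $M^*$ are contractions, the parallelogram law gives
\begin{equation}\label{one}
\|Hu+Xu/\theta\|^2\le\|u\|^2+\|v\|^2.
\end{equation}
By \eqref{split}, we also have
\begin{equation}\label{two}
\|Hu\|^2\le\|u\|^2-\|Yu\|^2.
\end{equation}
Expanding the squares shows that
\[
\theta\|Hu+Xu/\theta\|^2+\kappa\|Hu\|^2=\|Au\|^2+\frac\kappa\theta\|Xu\|^2.
\]
Hence $\theta$ times \eqref{one} plus $\kappa$ times \eqref{two} yields
\begin{align*}
\|Au\|^2&\le\int_{\mathcal W_r}\Big(1-\kappa y^2+\frac{x^2}{\theta y^2}-\frac{\kappa x^2}{\theta}\Big)\,d\langle E_Nu,u\rangle\\
&=\int_{\mathcal W_r}\Phi_\kappa\,d\langle E_Nu,u\rangle\le r^2\|u\|^2.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{line}
Let $\|M\|\le\varepsilon$, where $\varepsilon>0$. Let $J$ be a compact interval, and set
\[
\mathcal W(J)=\big\{t\in\mathbb C:\ |\Im t|\le\varepsilon\ \text{ and }\ \mathbb D(t,c\varepsilon)\cap\mathbb R\subset J\big\}.
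\]
Then $E_A(J)$ is injective on $\Ran E_N(\mathcal W(J))$. In particular,
\[
\dim\Ran E_N(\mathcal W(J))\le\dim\Ran E_A(J).
\]
\end{theorem}
\begin{proof}
If $J$ is a point, then $\mathcal W(J)$ is empty. Otherwise, after a real shift and a scaling, we have $\varepsilon=1$, $J=[-r,r]$ and $\mathcal W(J)=\mathcal W_r$. A non-zero $u\in\Dom(A)$ with $E_A(J)u=0$ satisfies $\|Au\|>r\|u\|$. By Lemma \ref{moment}, no such vector belongs to $\Ran E_N(\mathcal W_r)$.
\end{proof}

\section{Normal perturbations of a unitary matrix}

In this section $U$ is a unitary matrix, $B$ is a normal matrix, and $\|U-B\|\le\varepsilon$ with $\varepsilon>0$. We put
\[
\eta=c\varepsilon,\qquad\gamma=\varepsilon^2/27,\qquad I(t)=\mathbb D(t,\eta)\cap\mathbb T,
\]
so that $\eta^2=\varepsilon^2+\gamma=28\gamma$. Every eigenvalue $t$ of $B$ is within $\varepsilon$ of $\sigma(U)$. Hence either $I(t)=\mathbb T$, or $t\ne0$ and $I(t)$ is a non-degenerate closed arc centred at $t/|t|$.

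The second moment is now $\|(U-I)u\|^2=2(\|u\|^2-\Re\langle Uu,u\rangle)$, and the next lemma plays the part of Lemma \ref{moment}. The first step of its proof is of a type familiar from work on Lyapunov inequalities and operator monotone functions; compare \cite{kwo}.

\begin{lemma}\label{moment2}
Let $\mathcal K$ be spanned by two orthonormal eigenvectors of $B$, with eigenvalues $t_j=\rho_je^{i\varphi_j}$, $\rho_j>0$, $j=0,1$. Let $\ell_0,\ell_1>0$ satisfy $|\ell_1-\ell_0|\le|\log(\rho_1/\rho_0)|$. Then, for every unit vector $u\in\mathcal K$,
\[
1-\Re\langle Uu,u\rangle\le2\max_{j=0,1}\frac{\cosh\ell_j-\cos\varphi_j}{\sinh^2\ell_j}\Big(\cosh\ell_j-\frac{1+\rho_j^2-\varepsilon^2}{2\rho_j}\Big).
\]
\end{lemma}
\begin{proof}
The subspace $\mathcal K$ reduces $B$. Let $T$ be the restriction of $B$ to $\mathcal K$, let $V$ be the compression of $U$ to $\mathcal K$, and let $Q=((1-\varepsilon^2)I+T^*T)/2$. Compressing $(U-B)^*(U-B)\le\varepsilon^2$ and $(U-B)(U-B)^*\le\varepsilon^2$ to $\mathcal K$ gives
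\begin{equation}\label{lyap}
\Re(T^*V)\ge Q,\qquad\Re(VT^*)\ge Q.
\end{equation}

Put $\chi_j=\rho_je^{-\ell_j}$. By the hypothesis on the $\ell_j$, the ratio $\chi_1/\chi_0$ lies between $1$ and $\rho_1^2/\rho_0^2$. Hence $\chi_j=\alpha\rho_j^2+\beta$ for some $\alpha,\beta\ge0$. Let $\chi=\alpha T^*T+\beta I$, $Z=T\chi^{-1}$ and $Q'=Q\chi^{-1}$. Then
\[
\chi\Re(Z^*V)\chi=\beta\Re(T^*V)+\alpha T^*\Re(VT^*)T\ge Q\chi.
\]
The same calculation applies with $V^*$ and $T^*$ in place of $V$ and $T$. Therefore
\begin{equation}\label{lyap2}
\Re(Z^*V)\ge Q',\qquad\Re(VZ^*)\ge Q'.
\end{equation}

The eigenvalues of $Z$ are $z_j=e^{\ell_j+i\varphi_j}$, so we may define the normal operator $G=(I-Z^*)(I-Z^*Z)^{-1}$. It satisfies $G+Z^*G^*=I=ZG+G^*$. Set
\[
a=Gu,\quad a'=ZGu,\quad b=Z^*G^*u,\quad b'=G^*u.
\]
Then $a+b=a'+b'=u$. As all the operators in these four definitions are functions of $T$, we also have
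\[
\|a'-b'\|^2=\|a-b\|^2=2\langle(I+Z^*Z)a,a\rangle-1,\qquad\langle Q'b',b'\rangle=\langle Q'a,a\rangle.
\]
Using \eqref{lyap2} and $\|V\|\le1$, we obtain
\begin{align*}
4\langle Q'a,a\rangle&\le2\Re\big(\langle Va,a'\rangle+\langle Vb,b'\rangle\big)\\
&=\Re\langle Vu,u\rangle+\Re\langle V(a-b),a'-b'\rangle\\
&\le\Re\langle Uu,u\rangle+2\langle(I+Z^*Z)a,a\rangle-1.
\end{align*}
Thus $1-\Re\langle Uu,u\rangle\le2\langle G^*(I+Z^*Z-2Q')Gu,u\rangle$. The eigenvalues of $G^*(I+Z^*Z-2Q')G$ are
\[
\frac{|1-z_j|^2}{(1-|z_j|^2)^2}\Big(1+|z_j|^2-|z_j|\frac{1+\rho_j^2-\varepsilon^2}{\rho_j}\Big),\qquad j=0,1.
\]
These are the two numbers under the maximum in the statement.
\end{proof}

\begin{lemma}\label{nested}
Let $t_0,t_1$ be two of the repeated eigenvalues of $B$, and suppose that $I(t_1)\subset I(t_0)\ne\mathbb T$. Then $I(t_0)$ contains at least two eigenvalues of $U$.
\end{lemma}
\begin{proof}
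After a rotation, $t_0=\rho_0>0$ and $I(t_0)=\{e^{is}:|s|\le r\}$, where $0<r<\pi$. Write $t_j=\rho_je^{i\varphi_j}$ and let $2\delta_j$ be the length of $I(t_j)$. With $\phi_j=r-\delta_j$ we have $\phi_0=0$ and $|\varphi_j|\le\phi_j<r$. Moreover, $\rho_je^{i\phi_j}\in\Gamma$, in the notation of Definition \ref{adm}. Lemma \ref{select} provides admissible numbers $\ell_0,\ell_1$ for these two points, and we use them in Lemma \ref{moment2}.

Since $1+\rho_j^2-2\rho_j\cos\delta_j=\eta^2$ and $|\rho_j-1|\le\varepsilon$, we have
\[
\frac{1+\rho_j^2-\varepsilon^2}{2\rho_j}=\cos\delta_j+\frac{\gamma}{2\rho_j}\le1.
\]
The bound in Lemma \ref{moment2} therefore does not decrease when $\varphi_j$ is replaced by $\phi_j$. Whenever $\phi+\delta=r$, we have the identity
\[
(\cosh\ell-\cos\phi)(\cosh\ell-\cos\delta)=\sinh^2\ell\,\sin^2\frac r2+\Big(\cosh\ell\,\cos\frac r2-\cos\Big(\phi-\frac r2\Big)\Big)^2.
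\]
Combining it with \eqref{admeq} gives
\[
(\cosh\ell_j-\cos\phi_j)\Big(\cosh\ell_j-\cos\delta_j-\frac{\gamma}{2\rho_j}\Big)\le\sinh^2\ell_j\,\sin^2\frac r2.
\]
Hence $\Re\langle Uu,u\rangle\ge1-2\sin^2(r/2)=\cos r$ for all unit vectors $u$ in a two-dimensional subspace. By the min-max principle for $\Re U$, at least two eigenvalues of $U$ have real part at least $\cos r$. These belong to $I(t_0)$.
\end{proof}

\begin{theorem}\label{circle}
Let $t_0,t_1$ be two of the repeated eigenvalues of $B$. Then $I(t_0)\cup I(t_1)$ contains at least two eigenvalues of $U$.
\end{theorem}
\begin{proof}
Each $I(t_j)$ contains an eigenvalue of $U$, so the result is clear if the two sets are disjoint. It is also clear if their union is $\mathbb T$, and Lemma \ref{nested} applies if they are nested. In the remaining case we may assume, after relabelling and, if necessary, complex conjugation of $U$ and $B$, that
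\[
I(t_j)=\{e^{is}:a_j\le s\le b_j\},\quad a_0<a_1\le b_0<b_1<a_0+2\pi,\quad b_1-a_1\le b_0-a_0.
\]

Put $\theta=b_1-b_0$. Fix an orthonormal eigenbasis for $B$, and let $P$ be the orthogonal projection onto the basis vector belonging to $t_1$. The matrix $Be^{-i\theta P}$ is normal, and $t_0$ and $t_1e^{-i\theta}$ are two of its repeated eigenvalues. Furthermore,
\[
\|Ue^{-i\theta P}-Be^{-i\theta P}\|\le\varepsilon\quad\text{and}\quad I(t_1e^{-i\theta})\subset I(t_0).
\]
By Lemma \ref{nested}, the unitary matrix $Ue^{-i\theta P}$ has two eigenvalues with arguments in $[a_0,b_0]$.

The unitary family $Ue^{i(s-\theta)P}$, $0\le s\le\theta$, is analytic in $s$. It therefore has analytic eigenvalues $e^{i\psi_k(s)}$ and orthonormal eigenvectors $v_k(s)$; see \cite[Chapter II]{katopert}. Differentiation gives $\psi_k'=\langle Pv_k,v_k\rangle\in[0,1]$. Hence $U$ has two eigenvalues with arguments in $[a_0,b_0+\theta]=[a_0,b_1]$.
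\end{proof}

\section{The matching theorems}

By Hall's theorem \cite{hall}, we have $\sd(A,B)\le\eta$ if and only if, for every $k$ and every choice of $k$ eigenvalues of $B$, at least $k$ eigenvalues of $A$ lie within distance $\eta$ of the chosen set.

\begin{theorem}\label{mainH}
Let $A$ be a Hermitian matrix and $N$ a normal matrix, both $n\times n$. Then
\[
\sd(A,N)\le\sqrt{28/27}\,\|A-N\|.
\]
For each $n\ge5$ the constant is best possible, even for real matrices. For each $n\ge3$ it cannot be replaced by $1$.
\end{theorem}
\begin{proof}
Let $\varepsilon=\|A-N\|>0$, and choose $k$ eigenvalues $t_1,\dots,t_k$ of $N$. Since $|\Im t_j|\le\varepsilon$, each set $\mathbb D(t_j,c\varepsilon)\cap\mathbb R$ is a non-degenerate compact interval. The connected components $J_1,\dots,J_m$ of their union are disjoint compact intervals, and each $t_j$ belongs to one of the sets $\mathcal W(J_l)$. By Theorem \ref{line}, the union $J_1\cup\dots\cup J_m$ contains at least $k$ eigenvalues of $A$. This is Hall's condition. The other two assertions are proved in Examples \ref{five} and \ref{three}.
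\end{proof}

\begin{theorem}\label{main3}
Let $A$ and $B$ be normal $3\times3$ matrices. Then
\[
\sd(A,B)\le\sqrt{28/27}\,\|A-B\|,
\]
and equality is attained with $A\ne B$. That is, $c_3=\sqrt{28/27}$.
\end{theorem}
\begin{proof}
The inequality is unaffected if the same map $z\mapsto\alpha z+\beta$, $\alpha\ne0$, is applied to both matrices. If the eigenvalues of $A$ are collinear, we may thus assume that $A$ is Hermitian, and Theorem \ref{mainH} applies. Otherwise they lie on a circle, and we may assume that $A$ is unitary.

Let $\varepsilon=\|A-B\|>0$. We verify Hall's condition with $\eta=c\varepsilon$. As both matrices are normal, each eigenvalue of either one is within $\varepsilon$ of the spectrum of the other. This gives the cases $k=1$ and $k=3$. The case $k=2$ is Theorem \ref{circle}. Equality is attained in Example \ref{krause}.
\end{proof}

\section{Examples}

\begin{example}\label{five}
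Consider the real matrices
\begin{align*}
A&=\begin{pmatrix}4&\sqrt5&0&0&0\\ \sqrt5&-1&3\sqrt3&0&0\\0&3\sqrt3&0&0&0\\0&0&0&4&\sqrt{10}\\0&0&0&\sqrt{10}&-2\end{pmatrix},\\
N&=\begin{pmatrix}2&0&0&2\sqrt{10}&0\\0&0&0&0&2\sqrt5\\0&0&0&0&0\\-2\sqrt{10}&0&0&2&0\\0&-2\sqrt5&0&0&0\end{pmatrix}.
\end{align*}
They were found by requiring equality in \eqref{one} and \eqref{two}, and then making a norm-preserving completion of the kind studied in \cite{dkw}. The verification is direct.

The matrix $N$ is normal, with eigenvalues $2\pm2\sqrt{10}\,i$, $\pm2\sqrt5\,i$ and $0$. The upper $3\times3$ block of $A$ has characteristic polynomial $(\lambda-3)(\lambda^2-36)$. In any matching, at least one of the eigenvalues $\pm6$ is paired with a non-real eigenvalue of $N$. Hence $\sd(A,N)\ge\sqrt{56}$. On the other hand,
\[
(A-N)^*(A-N)=54I-\zeta\zeta^*,\qquad\zeta=\big(\sqrt5,\,-1,\,-3\sqrt3,\,0,\,-2\sqrt5\big)^T,
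\]
so that $\|A-N\|=\sqrt{54}$. Thus equality holds in Theorem \ref{mainH}. For $n>5$, we take the direct sum of each matrix with $100I_{n-5}$; the same argument applies.
\end{example}

\begin{example}\label{three}
Weyl's inequality already fails for a Hermitian and a normal matrix when $n=3$. Let
\[
A=\begin{pmatrix}3\sqrt2&\sqrt6&0\\ \sqrt6&-\sqrt2&2\sqrt6\\0&2\sqrt6&0\end{pmatrix},\qquad N=\diag\big(\sqrt2+8i,\ 7i,\ 6i\big).
\]
The eigenvalues of $A$ are $\pm6$ and $2\sqrt2$, and
\[
(A-N)^*(A-N)=84I-\zeta\zeta^*,\qquad\zeta=\big(\sqrt6,\,-\sqrt2+i,\,-2\sqrt6\big)^T.
\]
At least one of $\pm6$ is paired with $7i$ or with $\sqrt2+8i$. Since $|6-7i|^2=85$ and $|6-\sqrt2-8i|^2=102-12\sqrt2>85$, we obtain
\[
\sd(A,N)\ge\sqrt{85}>\sqrt{84}=\|A-N\|.
\]
A direct sum, as above, covers $n=4$.
\end{example}

\begin{example}\label{krause}
This example is due to Krause; see \cite[Section 33]{bha2}. We include a verification, in a convenient normalisation. Let $A=\diag(a_1,a_2,a_3)$, where
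\[
a_1=-1+2\sqrt3\,i,\qquad a_2=2+\sqrt3\,i,\qquad a_3=1.
\]
Let $v=(\sqrt5,\sqrt2,1)^T/\sqrt8$, $S=I-2vv^*$ and $B=-SAS$. The eigenvalues of $B$ are the $-a_j$. Since $|2a_1|^2=52$ and $|2a_2|^2=|a_1+a_2|^2=28$, we have $\sd(A,B)\ge\sqrt{28}$.

With respect to the decomposition $\mathbb Cv\oplus v^\perp$,
\[
A-B=2\big(\langle Av,v\rangle\oplus A_0\big),
\]
where $A_0$ is the compression of $A$ to $v^\perp$. We find that $\langle Av,v\rangle=3\sqrt3\,i/2$ and
\begin{align*}
\operatorname{tr}(A_0^*A_0)&=\operatorname{tr}(A^*A)-2\|Av\|^2+|\langle Av,v\rangle|^2=31/4,\\
\det A_0&=(5a_2a_3+2a_1a_3+a_1a_2)/8=3\sqrt3\,i/2.
\end{align*}
The singular values of $A_0$ are therefore $3\sqrt3/2$ and $1$. Hence $\|A-B\|=\sqrt{27}$, and equality holds in Theorem \ref{main3}.
\end{example}

\section{Conclusions and open questions}

We have determined the spectral variation constant for normal $3\times3$ matrices, and the dimension-free constant for a Hermitian matrix against a normal one. Their common value arises in two different ways: from the arithmetic-geometric mean inequality in Lemma \ref{poly}, and from the convexity of the tangent in Lemma \ref{limacon}. A single statement would contain both upper bounds, namely that the constant $\sqrt{28/27}$ is valid in every dimension whenever one of the two spectra lies on a line or a circle. We have not proved this, because Theorem \ref{circle} treats only two eigenvalues at a time. Our results also leave open the value of $c_n$ for $n\ge4$, and the exact constant in Theorem \ref{mainH} for $n=3$ and $n=4$. The latter two lie between $\sqrt{85/84}$ and $\sqrt{28/27}$.

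\end{document}
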